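\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Rough fluxes and critical divergence]{Well-posedness by noise for scalar conservation laws: rough fluxes and critical divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inhomogeneous scalar conservation laws with Brownian transport noise. Entropy solutions are shown to exist and to be unique for a class of bounded fluxes that need not be weakly differentiable, or even continuous, in space. The positive part of the divergence is assumed to lie in $L^q_tL^p_x$ with $2/q+d/p\le2$, $q<\infty$. This extends a theorem of Gess and Maurelli. A counterexample with a flux that is H\"older continuous in space shows that the bound on $2/q+d/p$ is optimal in every dimension.
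\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
du+b(t,x,u)\cdot\nabla u\,dt+\nabla u\circ dW_t=0\quad\text{on }[0,T]\times\R^d,\qquad u(0)=u_0,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $b$ is irregular in $x$. Gess and Maurelli \cite{GM} proved that \eqref{eq:main} is well posed for some fields for which the deterministic equation is not. They take $b$ independent of $t$ and assume, locally in $u$,
\begin{equation}\label{eq:GM}
b\in L^\infty_{x,u}\cap L^1_u(W^{1,1}_{x,loc}),\qquad \dv b\in L^1_{x,u}\cap L^p_x(L^\infty_u),\quad p>d.
\end{equation}
We show that the Sobolev regularity can be given up, and we find the threshold for the integrability of the divergence. The following is a simplified form of Theorems \ref{thm:wp} and \ref{thm:ex}.

\begin{thm*}
Let $b$ be bounded and measurable with $\dv b\in L^1_{loc}$. Suppose that $b$ is H\"older continuous in $u$, or H\"older continuous in $x$ (uniformly in the other variables), or belongs to $L^1_{t,u,loc}(W^{1,1}_{x,loc})$. If
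\[
\sup_u\,(\dv b)_+\in L^q_t(L^p_x),\qquad \frac2q+\frac dp\le2,\quad q<\infty,
\]
then \eqref{eq:main} has exactly one entropy solution for each $u_0\in L^\infty(\R^d)$. In every dimension, the statement is false for all exponents with $2/q+d/p>2$.
\end{thm*}

The first gain over \eqref{eq:GM} concerns regularity. The theorem covers, for example, the Burgers-type flux $b=B(t,x)u$ for every bounded measurable divergence-free $B$. Without noise, bounded divergence-free fields cause ill-posedness even in the linear case. Depauw \cite{Dep} constructed such a field in the plane that carries a checkerboard with values $\pm1$ to the weak limit $0$ in finite time. If the field is then run backwards, the solution may either remain $0$ or unmix, and both continuations are entropy solutions. In \cite{GM} the noise compensates for an unbounded divergence, while renormalization comes from the theory of DiPerna, Lions \cite{DPL}. Here the noise provides renormalization as well.

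The second gain concerns the divergence. For time-independent fields the condition $p>d$ becomes $p\ge d/2$ if $d\ge3$, $p>1$ if $d=2$, and $p\ge1$ if $d=1$. The counterexample shows that the threshold is a nonlinear effect. Its field is bounded, H\"older continuous in $x$ of every order $\alpha<1$, and has $\nabla b\in L^1$. For a field independent of $u$ these properties imply uniqueness, see Flandoli, Gubinelli, Priola \cite{FGP} and Attanasio, Flandoli \cite{AF}.

For linear equations, well-posedness by noise goes back to \cite{FGP}, which builds on the results of Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} for SDEs. Non-differentiable drifts were studied further by Fedrizzi, Flandoli \cite{FF}, Mohammed, Nilssen, Proske \cite{MNP} and Beck, Flandoli, Gubinelli, Maurelli \cite{BFGM}. The linear result closest to our method is due to Punshon-Smith \cite{PS}, who obtains renormalization for rough drifts without using the regularity of the stochastic flow. Hess-Childs, Rowan \cite{HR} show that pathwise uniqueness for SDEs can fail once the drift has negative regularity.

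Much less is known for nonlinear equations. Besides \cite{GM}, Wei, Tian, Lv \cite{WTL} treat nonlinear transport equations with the same noise by BGK approximation and commutator estimates. Gess, Smith \cite{GS} consider continuity equations with nonlinear noise, for $W^{1,1}$ drifts with a one-sided bound on the divergence in $L^q_{t,x}$, $q>d+2$. Other kinds of noise, acting on homogeneous fluxes, are studied by Chouk, Gess \cite{CG} and Fjordholm, {\O}rke \cite{FO}. We know of no earlier uniqueness theorem for the nonlinear equation \eqref{eq:main} without weak differentiability in $x$, and of no earlier example of non-uniqueness with a bounded nonlinear flux in the presence of the noise.

Let us describe the proof. In the kinetic formulation of Lions, Perthame, Tadmor \cite{LPT}, the function $f=1_{\xi<u}$ solves
\[
\partial_tf+b(t,x,\xi)\cdot\nabla f+\nabla f\circ\dot W=\partial_\xi m,\qquad m\ge0.
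\]
Following \cite{AF,GM}, we look for a parabolic inequality for $\E\int f^1(1-f^2)\,d\xi$, where $f^1,f^2$ are two solutions. Doubling the variables with a kernel $\rho_\ve(x-y)$, as in \cite{Kru,Per,DV}, produces the commutator $(b(x,\xi)-b(y,\xi))\cdot\nabla\rho_\ve(x-y)$, which asks for a derivative of $b$. For linear equations this can be avoided by Zvonkin's change of variables $x\mapsto x+\psi$. In our case $\psi$ has to depend on $\xi$, and then the contribution of $m$ loses its sign.

The new point is that the resulting error is controlled by the mixed derivative $\partial_\xi\nabla\psi$ alone. We define $\psi$ by a Zvonkin equation with an artificial diffusion in $\xi$. Since $f$ is monotone in $\xi$, the artificial term is also controlled by $\partial_\xi\nabla\psi$. This derivative can be made uniformly small as soon as the mixed second differences of $b$ in $(x,\xi)$ satisfy a Dini condition. Regularity in either variable is enough for that.

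In the counterexample a shock runs through a prepared background. On the reference trajectory it stays in one piece whenever $b$ depends on $x$. A shock that is slightly ahead meets a different background state and splits into two fronts. A fast travelling wave in $b$ then pushes it further ahead, by a mechanism like Stokes drift, whatever the position of the Brownian motion.

\begin{rem}
Some questions remain open. We do not know whether a condition such as (A2) below is needed, that is, whether $b$ may be merely measurable in $x$ and $u$ at once. The field of the counterexample depends on time and is a step function of $u$, so optimality is not claimed for autonomous fields or for fields smooth in $u$. The endpoint $(q,p)=(\infty,d/2)$ is settled only for a time-independent bound on the divergence and $d\ge3$.
\end{rem}

\subsection{Notation}
$W$ is a Brownian motion with respect to a normal filtration $(\mathcal F_t)$, $\mathcal P$ is the progressive $\sigma$-algebra, and $W^*=\sup_{t\le T}|W_t|$. The operators $\nabla,\dv,\Delta$ act in $x$, and $\nabla^2_{x,\xi}$ is the full Hessian in $(x,\xi)$. Integrals without a domain extend over all variables except $\omega$, with time in $[0,T]$. We fix a smooth probability density $\rho$ supported in the unit ball of $\R^d$ and put $\rho_\ve=\ve^{-d}\rho(\cdot/\ve)$. The heat kernel on $\R^d$ is $p_t$, and $P_t=e^{t\Delta/2}$. For a bounded function $F(t,x,\xi)$, the \emph{mixed modulus of continuity} is
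\[
\varpi_F(r)=\sup_{|z|,|\eta|\le r}\big\|F(t,x+z,\xi+\eta)-F(t,x+z,\xi)-F(t,x,\xi+\eta)+F(t,x,\xi)\big\|_{L^\infty_{t,x,\xi}}.
\]

\subsection{Organization of the paper}
Section \ref{sec:def} contains the assumptions, the notions of solution and the construction of generalized solutions. Well-posedness is proved in Section \ref{sec:wp}, and the counterexample is given in Section \ref{sec:ex}. The two parabolic estimates used in Section \ref{sec:wp} are proved in Appendix \ref{sec:pde}.

\section{Definitions and generalized kinetic solutions}\label{sec:def}

Throughout, $b:[0,T]\times\R^d\times\R\to\R^d$ is Borel and locally bounded, and $\dv b\in L^1_{loc}([0,T]\times\R^{d+1})$. We use two assumptions.

\begin{itemize}
\item[(A1)] For each $R>0$ there are a constant $K$ and a function $V\ge0$ such that
\[
|b(t,x,\xi)|\le K,\qquad \dv b(t,x,\xi)\le K+V(t,x)\qquad\text{for }|\xi|\le R,
\]
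and one of the following holds:
\begin{itemize}
\item[(a)] $V\in L^q_t(L^p_x)$ with $1\le q<\infty$, $1\le p\le\infty$ and $2/q+d/p\le2$;
\item[(b)] $d\ge3$, $V$ does not depend on $t$, and $V\in L^p(\R^d)$ with $p=d/2$.
\end{itemize}
\item[(A2)] $b=b^S+b^D$ with locally bounded summands, where $b^S\in L^1_{t,\xi,loc}(W^{1,1}_{x,loc})$ and
\[
\int_0^1\varpi_{\zeta b^D}(r)\,\frac{dr}r<\infty\qquad\text{for every }\zeta\in C_c^\infty(\R^{d+1}).
\]
\end{itemize}
The mixed modulus is at most twice the modulus of continuity in either variable. So the condition on $b^D$ holds if $b^D$ is Dini continuous in $\xi$ and only measurable in $(t,x)$. It also holds if $b^D$ is Dini continuous in $x$ and only measurable in $(t,\xi)$.

\subsection{Solutions in the moving frame}
The substitution $v(t,x)=u(t,x+W_t)$ turns \eqref{eq:main} into $\partial_tv+\beta(t,x,v)\cdot\nabla v=0$, where
\[
\beta(t,x,\xi):=b(t,x+W_t,\xi).
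\]
It is shown in \cite[Section 2.1]{GM} that the It\^o form of the kinetic equation is equivalent to progressive measurability together with the pathwise kinetic equation for $v$. We take the latter as the definition.

\begin{defn}\label{def:sol}
Let $f_0:\R^{d+1}\to[0,1]$ be measurable. A \emph{generalized kinetic solution} with datum $f_0$ is a $\mathcal P\otimes\mathcal B(\R^{d+1})$-measurable function $f$ with values in $[0,1]$ such that, for some deterministic $R$:
\begin{enumerate}
\item $f$ and $f_0$ are nonincreasing in $\xi$, equal to $1$ for $\xi<-R$ and to $0$ for $\xi>R$;
\item almost surely there is a nonnegative Radon measure $m$ on $[0,T)\times\R^d\times[-R,R]$ with
\begin{equation}\label{eq:kin}
\int f\,\big(\partial_t\vp+\dv(\beta\vp)\big)+\int f_0\,\vp(0)=\int\partial_\xi\vp\,dm
\end{equation}
for all $\vp\in C_c^\infty([0,T)\times\R^{d+1})$.
\end{enumerate}
A bounded $\mathcal P\otimes\mathcal B(\R^d)$-measurable function $u$ is an \emph{entropy solution} of \eqref{eq:main} if $1_{\xi<u(t,x+W_t)}$ is a generalized kinetic solution with datum $1_{\xi<u_0}$.
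\end{defn}

No integrability at infinity is required. Every entropy solution in the sense of \cite{GM} is therefore one in the present sense.

The function $\chi=f-1_{\xi<0}$ also satisfies \eqref{eq:kin}, with $\chi_0=f_0-1_{\xi<0}$, and it vanishes for $|\xi|>R$. Call $I(\vp)$ the left side of \eqref{eq:kin} written for $\chi$. It is defined for smooth $\vp$ with compact support in $(t,x)$ only, and the existence of $m$ is equivalent to
\begin{equation}\label{eq:cone}
I(\vp)\ge0\qquad\text{whenever }\partial_\xi\vp\ge0.
\end{equation}
Indeed, under \eqref{eq:cone} the functional $I$ vanishes on functions independent of $\xi$, so it is a nonnegative functional of $\partial_\xi\vp$. By density it is enough to check \eqref{eq:cone} for countably many $\vp$.

\begin{lem}\label{lem:bounds}
Assume (A1) and let $f$ be a generalized kinetic solution. There is a deterministic $C$ such that almost surely, for all $r>0$,
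\[
\int_{[0,T]\times B_r\times[-R,R]}|\dv\beta|+m([0,T)\times B_r\times\R)\le C(1+r)^d.
\]
\end{lem}

\begin{proof}
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_r$ and supported in $B_{r+1}$, with $|\nabla\zeta|\le2$. By (A1), the integral of $\zeta(\dv\beta)_+$ over $|\xi|\le R$ is at most $C(1+r)^d$. The first bound follows from
\[
\int\zeta|\dv\beta|\,dx=2\int\zeta(\dv\beta)_+\,dx+\int\beta\cdot\nabla\zeta\,dx .
\]
For the second, compute $I(\vp)$ with $\vp=\theta(t)\zeta(x)\xi$, where $\theta$ decreases from $1$ to $0$. Since $0\le\xi\chi\le R$, we get $\int\theta\zeta\,dm\le C(1+r)^d$. Now let $\theta\uparrow1$.
\end{proof}

\subsection{Existence of generalized kinetic solutions}
We use the classical theory in the following form, see \cite{Kru} and \cite[Section 2.2]{GM}. If $g\in C([0,T];C_b^3(\R^{d+1}))$ has compact support and $u_0\in C_c^\infty$, then $\partial_tv+g(t,x,v)\cdot\nabla v=0$ has a unique entropy solution $v\in C([0,T];L^1)$. It satisfies the kinetic equation and $\|v\|_\infty\le\|u_0\|_\infty$, and it depends continuously on $g$. Applied path by path, this gives an entropy solution of \eqref{eq:main} for smooth compactly supported data.

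Let $u_0\in L^\infty$ and $R=\|u_0\|_\infty$. A \emph{smooth approximation} is a sequence $(b^n,u_0^n)$ of smooth compactly supported data with $|u_0^n|\le R$ such that $b^n\to b$, $\dv b^n\to\dv b$ and $u_0^n\to u_0$ in $L^1_{loc}$. Mollification and truncation provide one.

\begin{prop}\label{prop:ex}
Let $u^n$ be the entropy solutions of a smooth approximation. A subsequence of $f^n=1_{\xi<u^n(t,x+W_t)}$ converges weakly-$*$ in $L^\infty_{\omega,t,x,\xi}$ to a generalized kinetic solution with datum $1_{\xi<u_0}$ and with $R=\|u_0\|_\infty$.
\end{prop}

\begin{proof}
The bounds, the monotonicity in $\xi$ and progressive measurability pass to weak-$*$ limits. Fix $\vp$ as in \eqref{eq:cone}, $k>0$ and an event $A\subset\{W^*\le k\}$. Then $1_A\dv(\beta^n\vp)\to1_A\dv(\beta\vp)$ in $L^1(\Omega\times[0,T]\times\R^d\times[-R,R])$. Hence $\E[1_AI(\vp)]=\lim_n\E[1_AI^n(\vp)]\ge0$, where $I^n$ is the functional associated with $f^n$. This gives \eqref{eq:cone} almost surely.
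\end{proof}

\section{Well-posedness of entropy solutions}\label{sec:wp}

\begin{thm}\label{thm:wp}
Assume (A1) and (A2).
\begin{enumerate}
\item For each $u_0\in L^\infty(\R^d)$ there is a unique entropy solution $u$ of \eqref{eq:main}, and $\|u\|_\infty\le\|u_0\|_\infty$.
\item The solutions of any smooth approximation converge to $u$ in $L^1(\Omega\times[0,T]\times B_r)$ for every $r$.
\item If $u_0^1\le u_0^2$, then $u^1\le u^2$ almost everywhere.
\item Let $\|u_0^1\|_\infty,\|u_0^2\|_\infty\le R$, and suppose that (A1)(a) holds for this $R$ with $2/q+d/p<2$. Then, for a.e.\ $t$,
\[
\E\int|u^1_t-u^2_t|\,dx\le C\int|u_0^1-u_0^2|\,dx,
\]
where $C$ depends only on $d,p,q,T,K$ and $\|V\|_{L^q_tL^p_x}$.
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{eq:GM} implies (A2) with $b^D=0$, and (A1)(a) with $q=2$ and strict inequality. The solution of \cite{GM} is then the one obtained here, and (4) is the stability estimate of \cite{GM}.
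\end{rem}

For the rest of the section, $f^1$ and $f^2$ are generalized kinetic solutions with a common $R$. We return to the fixed frame by setting
\[
G(t,x,y,\xi)=\E\big[f^1(t,x-W_t,\xi)\big(1-f^2(t,y-W_t,\xi)\big)\big],
\]
\[
g(t,x,\xi)=\E\big[f^1(1-f^2)(t,x-W_t,\xi)\big],\qquad D(t,x)=\int g\,d\xi .
\]
The functions $G_0,g_0,D_0$ are formed in the same way from the initial data. Note that $G$ and $g$ take values in $[0,1]$ and vanish for $|\xi|>R$. The theorem rests on the following estimate.

\begin{lem}\label{lem:key}
Assume (A1) and (A2). If $D_0=0$, then $D=0$. If (A1)(a) holds with strict inequality, then $\|D_t\|_{L^1}\le C\|D_0\|_{L^1}$ for a.e.\ $t$, with $C$ as in Theorem \ref{thm:wp}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $f$ be given by Proposition \ref{prop:ex}. Lemma \ref{lem:key} with $f^1=f^2=f$ yields $f(1-f)=0$. As $f$ is monotone in $\xi$, we have $f=1_{\xi<v}$ with $v=-R+\int_{-R}^Rf\,d\xi$. Thus $u(t,x)=v(t,x-W_t)$ is an entropy solution with $\|u\|_\infty\le\|u_0\|_\infty$.

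For two entropy solutions, $D=\E(u^1-u^2)_+$. Lemma \ref{lem:key} therefore gives uniqueness, (3) and (4). By uniqueness, the whole sequence $f^n$ of Proposition \ref{prop:ex} converges to $f$. Since $|f^n-f|=f^n+f-2f^nf$, the convergence is strong on bounded sets, and (2) follows.
\end{proof}

Lemma \ref{lem:key} will follow from the next inequality. It is the only place where (A2) is used.

\begin{lem}[Renormalization]\label{lem:ren}
Assume (A1) and (A2). For every nonnegative $\vp\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:ren}
-\int g\,\Big(\partial_t\vp+\tfrac12\Delta\vp+\dv(b\vp)\Big)\le\int g_0\,\vp(0).
\end{equation}
\end{lem}

To prove it we double the space variable and allow the test function to depend on $\xi$. We write $b(x),b(y)$ for $b(t,x,\xi),b(t,y,\xi)$, and similarly for other functions. Let
\[
\mathcal L=\partial_t+b(x)\cdot\nabla_x+b(y)\cdot\nabla_y+\frac12\sum_{i=1}^d(\partial_{x_i}+\partial_{y_i})^2+\frac12\partial_\xi^2 .
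\]
The last term is the artificial diffusion.

\begin{lem}\label{lem:dbl}
Assume (A1), and let $r>0$ and $0<\ve\le1$. Let $\Phi(t,x,y,\xi)\ge0$ be smooth with bounded derivatives, vanishing for $t$ near $T$ and supported in $\{|x|\le r,\ |x-y|\le2\ve\}$. Then
\begin{equation}\label{eq:dbl}
-\int G\,\Big(\mathcal L\Phi+\big(\dv b(x)+\dv b(y)\big)\Phi\Big)\le\int G_0\,\Phi(0)+C\ve^d\|\partial_\xi\Phi\|_\infty,
\end{equation}
where $C$ does not depend on $\ve$ or $\Phi$.
\end{lem}

\begin{proof}
\textit{Step 1: A pathwise inequality.} Put $f=f^1$ and $\bar f=1-f^2$. For $t<0$, extend $f^i$ by $f^i_0$ and $\beta,m^i$ by $0$. In the sense of distributions on $(-\infty,T)\times\R^{d+1}$,
\[
\partial_tf+\dv(\beta f)-f\dv\beta=\partial_\xi m^1,\qquad
\partial_t\bar f+\dv(\beta\bar f)-\bar f\dv\beta=-\partial_\xi m^2 .
\]
Mollify both equations in $(t,x,\xi)$ at scale $\delta$. Multiply the first, taken at $x$, by $\bar f_\delta(y)$, multiply the second, taken at $y$, by $f_\delta(x)$, and add. Since $\partial_\xi f_\delta\le0\le\partial_\xi\bar f_\delta$, the right side satisfies
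\[
\bar f_\delta(y)\,\partial_\xi m^1_\delta(x)-f_\delta(x)\,\partial_\xi m^2_\delta(y)\le\partial_\xi\big[\bar f_\delta(y)m^1_\delta(x)-f_\delta(x)m^2_\delta(y)\big].
\]
No commutator appears on the left, because $x$ and $y$ are separate variables. Let $\Psi\ge0$ be $C^1$ with compact support in $(t,x,y)\in[0,T)\times\R^{2d}$. Extend it to $t<0$ as a nonnegative Lipschitz function vanishing for $t\le-1$. Testing with $\Psi$ and letting $\delta\to0$, we obtain almost surely, for all such $\Psi$,
\begin{multline}\label{eq:path}
-\int f(x)\bar f(y)\Big(\partial_t\Psi+\dv_x(\beta(x)\Psi)+\dv_y(\beta(y)\Psi)\Big)\\
\le\int G_0\Psi(0)+\int|\partial_\xi\Psi|\,\big(dm^1\,dy+dx\,dm^2\big).
\end{multline}

\textit{Step 2: The expectation.} For small $\kappa>0$ take
\[
\Psi(t,x,y,\xi)=\frac1\kappa\int_0^\kappa\Phi(t,x+W_{t+s},y+W_{t+s},\xi)\,ds .
\]
By Lemma \ref{lem:bounds}, the last term in \eqref{eq:path} is at most $C\ve^d\|\partial_\xi\Phi\|_\infty(1+W^*)^d$. The derivative $\partial_t\Psi$ is the corresponding average of $\partial_t\Phi$ plus
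\[
\kappa^{-1}\big[\Phi(t,x+W_{t+\kappa},y+W_{t+\kappa},\xi)-\Phi(t,x+W_t,y+W_t,\xi)\big].
\]
By It\^o's formula, this quotient has the same conditional expectation given $\mathcal F_t$ as $\frac12\sum_i(\partial_{x_i}+\partial_{y_i})^2\Psi$. The factor $f(x)\bar f(y)$ is $\mathcal F_t$-measurable, so we may make this replacement after taking the expectation of \eqref{eq:path}.

Now let $\kappa\to0$. Dominated convergence applies by Lemma \ref{lem:bounds}, since $W^*$ has all moments. After translating $x$ and $y$ by $W_t$ we get \eqref{eq:dbl} without the term $\frac12\partial_\xi^2\Phi$.

\textit{Step 3: The artificial term.} As a function of $\xi$, $G$ has compact support. It is an average of products of two monotone $[0,1]$-valued functions, so its total variation is at most $2$. Hence $|\int G\,\partial_\xi^2\Phi\,d\xi|\le2\|\partial_\xi\Phi\|_\infty$. The support of $\Phi$ in $(t,x,y)$ has measure at most $C\ve^d$, and the claim follows.
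\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ren}]
\textit{Step 1: The test function.} Let $\vp$ be supported in $[0,T)\times B_r$. Choose $\zeta\in C_c^\infty(\R^{d+1})$ equal to $1$ on $B_{r+2}\times[-R,R]$. Put $c=\zeta b^D$, extended by $0$ for $t\notin[0,T]$. Then $\dv c\in L^1$, because $\dv b^D=\dv b-\dv b^S$. Let $\psi=\psi_\lambda$ be given by Lemma \ref{lem:cor}, with $\lambda$ so large that $\|\nabla\psi\|_\infty\le1/2$. Define
\[
Z=x+\psi,\qquad w=Z(t,x,\xi)-Z(t,y,\xi),\qquad\Phi=\vp(t,x)\rho_\ve(w),
\]
and
\[
\theta_\lambda=\|\partial_\xi\nabla\psi\|_\infty+\|\nabla^2_{x,\xi}\psi\|_{L^2}+\|\nabla^2_{x,\xi}\psi\|^2_{L^2}.
\]
By Lemma \ref{lem:cor}, $\theta_\lambda\to0$ as $\lambda\to\infty$. Below, $C$ depends on neither $\ve$ nor $\lambda$.

We have $|w|\ge|x-y|/2$ and $|\partial_\xi w|\le\theta_\lambda|x-y|$. So $\Phi$ is supported in $\{|x-y|\le2\ve\}$, and
\[
\ve^d\|\partial_\xi\Phi\|_\infty\le C\theta_\lambda .
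\]
The same holds if $\psi$ is replaced by a mollification in $(t,x,\xi)$. When the mollification is removed, $\psi$ and $\nabla_{x,\xi}\psi$ converge locally uniformly, and $\partial_t\psi$ and $\nabla^2_{x,\xi}\psi$ converge in $L^2$. Therefore \eqref{eq:dbl} holds for $\Phi$, with last term $C\theta_\lambda$.

\textit{Step 2: Computation of $\mathcal L\Phi$.} On the support of $G\Phi$ we have $b=b^S+c$ at both $x$ and $y$. By \eqref{eq:zv}, on this set
\[
\mathcal Lw=h(x)-h(y),\qquad h:=\lambda\psi+b^S+(b^S\cdot\nabla)\psi .
\]
The rough part of $b$ has disappeared: $h\in L^1_{t,\xi,loc}(W^{1,1}_{x,loc})$. Put $S_i=\partial_i\psi(x)-\partial_i\psi(y)$ for $1\le i\le d+1$, where $\partial_{d+1}=\partial_\xi$. Then
\begin{align*}
\mathcal L\Phi={}&\Big(\partial_t\vp+b(x)\cdot\nabla\vp+\tfrac12\Delta\vp\Big)\rho_\ve(w)+\vp\,\nabla\rho_\ve(w)\cdot\big(h(x)-h(y)\big)\\
&+\sum_{i=1}^d\partial_i\vp\,\nabla\rho_\ve(w)\cdot S_i+\frac\vp2\sum_{i=1}^{d+1}S_i\cdot\nabla^2\rho_\ve(w)S_i .
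\end{align*}
For $|x-y|\le2\ve$ fixed, the norm of $S_i$ in $L^2_{t,x,\xi}$ is at most $2\ve\|\nabla^2_{x,\xi}\psi\|_{L^2}$. So the second line, multiplied by $G$, has integral at most $C\theta_\lambda$ in absolute value.

\textit{Step 3: The limit $\ve\to0$.} Substitute $y=x-\ve z$ with $|z|\le2$, and put $J=\nabla Z(t,x,\xi)$. For fixed $z$, $w/\ve\to Jz$ pointwise and boundedly. By continuity of translations we also have, in $L^1_{loc}$,
\[
G(t,x,x-\ve z,\xi)\to g,\qquad \dv b(x-\ve z)\to\dv b,\qquad\frac{h(x)-h(x-\ve z)}\ve\to(\nabla h)z,
\]
and the analogous convergence for $G_0$. For any matrix $A$,
\[
\int\rho(Jz)\,dz=\frac1{\det J},\qquad\int\nabla\rho(Jz)\cdot Az\,dz=-\frac{\tr(AJ^{-1})}{\det J}.
\]
Since $G$ is bounded, we conclude that
\begin{multline}\label{eq:lam}
-\int\frac g{\det J}\Big(\partial_t\vp+b\cdot\nabla\vp+\tfrac12\Delta\vp+\big(2\dv b-\tr(\nabla h\,J^{-1})\big)\vp\Big)\\
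\le\int\frac{g_0\,\vp(0)}{\det J(0)}+C\theta_\lambda .
\end{multline}

\textit{Step 4: The limit $\lambda\to\infty$.} We use \eqref{eq:small} and \eqref{eq:divlim}; convergence of the terms below is in $L^1([0,T]\times B_r\times[-R,R])$. First, $J\to\mathrm{Id}$ uniformly. Next,
\[
\big|\nabla\big((b^S\cdot\nabla)\psi\big)\big|\le C|\nabla b^S|\,|\nabla\psi|+C|b^S|\,|\nabla^2\psi|\to0 .
\]
Finally,
\[
\lambda\tr(\nabla\psi\,J^{-1})=\lambda\dv\psi+O(\lambda|\nabla\psi|^2)\to\dv c .
\]
Thus $\tr(\nabla h\,J^{-1})\to\dv b^S+\dv c=\dv b$, and \eqref{eq:lam} becomes \eqref{eq:ren}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
As $g\ge0$, (A1) and \eqref{eq:ren} give
\begin{equation}\label{eq:sub}
-\int D\,\Big(\partial_t\vp+\tfrac12\Delta\vp\Big)\le\int D_0\,\vp(0)+\int D\,\Big(K|\nabla\vp|+(K+V)\vp\Big)
\end{equation}
for all nonnegative $\vp\in C_c^\infty([0,T)\times\R^d)$. Since $0\le D,D_0\le2R$, Lemma \ref{lem:gron} applies.
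\end{proof}

\section{Non-uniqueness for supercritical divergence}\label{sec:ex}

\begin{thm}\label{thm:ex}
Let $d\ge1$ and $T>0$. There are a bounded Borel field $b$ and a datum $u_0\in L^\infty(\R^d)$ with the following properties.
\begin{enumerate}
\item $\sup_{t,\xi}\|b(t,\cdot,\xi)\|_{C^\alpha(\R^d)}<\infty$ for every $\alpha<1$.
\item $\sup_\xi|\nabla b|\in L^q_t(L^p_x)$ for all $p,q\in[1,\infty]$ with $2/q+d/p>2$.
\item Equation \eqref{eq:main} has two entropy solutions that almost surely differ on a set of positive measure in $[0,T]\times\R^d$.
\end{enumerate}
\end{thm}

This field satisfies (A2), and all of (A1) except the restriction on the exponents. Its flux is polygonal in $u$, so solutions can be built from fronts as in Dafermos \cite{Daf}.

\begin{proof}
Write $x=(x_1,x')$ and let $\e_1,\dots,\e_d$ be the standard basis. For $d=1$, everything concerning $x'$ is to be omitted. We construct $v(t,x)=u(t,x+W_t)$.

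\textit{Step 1: The field.} Set
\begin{gather*}
\ell_n=\frac1{n!},\qquad\sigma_n=n^52^n\ell_n,\qquad\tau_n=2^{-n-2}\ell_n^3,\qquad s_n=\sigma_n\tau_n=\frac{n^5\ell_n^4}4,\\
w_n=\frac{2^{-n}}{8d},\qquad L_n=n2^{-n/2},\qquad\overline z_n=n^2s_n,\qquad\underline z_n=12\cdot2^{d-1}s_n .
\end{gather*}
We only use $n\ge n_*$, with $n_*$ large depending on $d$ and $T$. Since $s_{n-1}/s_n=(n-1)^5/n$, we may assume
\begin{equation}\label{eq:par}
\underline z_n\le\overline z_n,\qquad\overline z_n+n^5s_n\le\overline z_{n-1}\le n^6s_n\le\frac{\tau_n}{10}\le\frac{w_n}{10},\qquad8s_n\le\frac{\ell_n}n .
\end{equation}

Let $b=b_1(t,x)$ for $1<\xi<2$, $b=b_2(t,x)$ for $2<\xi<3$, and $b=0$ for all other $\xi$. For $t=0$ and $t\ge2^{1-n_*}$ put $b=0$. The interval $[2^{-n},2^{1-n})$ is called \emph{epoch} $n$. It is divided into stages of four types:
\[
\begin{array}{lll}
\text{opening:}&b_1=\e_1,&b_2=0;\\
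\text{shifting in direction }j:&b_1=0,&b_2=\e_j;\\
\text{closing:}&b_1=0,&b_2=\e_1;\\
\text{wave:}&b_1=(7\sigma_n+k)\e_1,\quad&b_2=(5\sigma_n-k)\e_1 .
\end{array}
\]
The first half of the epoch consists, for $j=2,\dots,d$ in turn, of an opening of length $w_n$, a shifting in direction $j$ of length $w_n$, and a closing of length $2w_n$. One more closing, of length $4w_n$, completes this half. The second half consists of $\ell_n^{-3}$ pairs, each made of a wave and a closing, both of length $\tau_n$. If $s$ is the time elapsed in a wave stage, then
\[
k=\pm\,\sigma_n\,\zeta(x/L_n)\cos\Big(\frac{x_1}{\ell_n}-\frac{4\pi s}{\tau_n}\Big),
\]
with the upper sign for $s<\tau_n/2$ and the lower sign afterwards. Here $0\le\zeta\le1$ is smooth, equal to $1$ on $B_1$ and supported in $B_3$, with $|\nabla\zeta|\le1$.

We have $|k|\le\sigma_n$ and $|\nabla k|\le2\sigma_n/\ell_n=2n^52^n$. Since $\sigma_n\ell_n^{-\alpha}\to0$ for $\alpha<1$, property (1) holds. The $L^q_tL^p_x$ norm of $\sup_\xi|\nabla b|$ over epoch $n$ is at most $Cn^{5+d}2^{n(1-1/q-d/(2p))}$. This is summable if $2/q+d/p>2$, which proves (2).

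\textit{Step 2: The datum and the fronts.} Let $y_*(0)=0$. Let $y_*$ move with speed $4\sigma_n$ in wave stages, with speed $1/2$ in openings and closings, and with speed $0$ at all other times. Put $a=0$ on the intervals swept by $y_*$ during wave stages, and $a=1$ elsewhere. Define
\[
u_0(x)=3\quad\text{for }x_1<0,\qquad u_0(x)=a(x_1)\quad\text{for }x_1>0 .
\]
We look for solutions with two fronts $0\le y_2(t,x')\le y_1(t,x')$:
\[
v=3\ \text{ for }x_1<y_2,\qquad v=2\ \text{ for }y_2<x_1<y_1,\qquad v=a(x_1)\ \text{ for }x_1>y_1 .
\]
In a shifting stage we keep $y_1$ fixed and translate the function $y_2$ with velocity $\e_j$. As long as $y_2\le y_1$, this solves the kinetic equation with $m=0$.

In the other stages $x'$ is a parameter. Put $\beta_i=\e_1\cdot b_i(t,(y_i,x')+W_t)\ge0$. We use two motions:
\begin{itemize}
\item[(S)] \emph{separate}: $\dot y_1=\beta_1/(2-a(y_1))$ and $\dot y_2=\beta_2$;
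\item[(M)] \emph{merged}: $y_1=y_2=y$ and $\dot y=(\beta_1+\beta_2)/(3-a(y))$, allowed when $\beta_1\le(2-a(y))\beta_2$.
\end{itemize}
Both solve the kinetic equation. The jumps of $a$ contribute nothing, since $b=0$ for $0<\xi<1$. A front at $x_1=y$, with left state $v_l$ and right state $v_r<v_l$, contributes $\partial_\xi m$ with
\[
m=\delta_{x_1=y}\,1_{v_r<\xi<v_l}\int_{v_r}^\xi(\dot y-\e_1\cdot\beta)\,d\xi' .
\]
The integral is affine in $\xi$ between integers and vanishes at $v_r$ and $v_l$. If $v_r=0$, it equals $\dot y\ge0$ at $\xi=1$. In case (M) it equals $((2-a)\beta_2-\beta_1)/(3-a)\ge0$ at $\xi=2$. Hence $m\ge0$.

Define the \emph{lead}
\[
z(t,x')=\int_0^{y_1}(2-a)+y_2-\int_0^{y_*}(3-a).
\]
When the fronts coincide, $z$ determines their position, and $z=0$ means $y_1=y_2=y_*$. Under both (S) and (M), the first two terms have total derivative $\beta_1+\beta_2$. So $z$ is constant in openings and closings, while in a wave stage
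\begin{equation}\label{eq:lead}
\dot z=k\big(t,(y_1,x')+W_t\big)-k\big(t,(y_2,x')+W_t\big).
\end{equation}

\textit{Step 3: One epoch, for an arbitrary path.} Suppose that at time $2^{-n}$ the fronts coincide and $0\le z\le\overline z_n$ for all $x'$. We describe an evolution through epoch $n$, and check along the way that $0\le z\le\overline z_{n-1}$ at the end of each triple and each pair of stages.

During the $d-1$ triples of the first half, the fronts stay in the region $a=1$. This is because $z\le w_n/10$, and the extra closing leaves an interval of length $2w_n$ with $a=1$ ahead of $y_*$. At the start of a triple the fronts are at $y_*+z/2$. In the opening they follow (S) and separate by $w_n$. They do not meet during the shifting, since $z\le w_n/10$. In the closing they follow (S) until they meet, which takes less than $2w_n$, and then follow (M). The net effect of triple $j$ is
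\begin{equation}\label{eq:spread}
z(x')\longmapsto\tfrac12z(x')+\tfrac12z(x'-w_n\e_j).
\end{equation}
In the extra closing the fronts follow (M).

Consider now a wave stage, and let $y_0$ be the initial value of $y_*$ in it. Then $a=0$ on $(y_0,y_0+4s_n)$, and $a=1$ on the following interval of length $\tau_n/2$. If $z<12s_n$, the fronts start in the first interval. There (M) is allowed, because $7\sigma_n+k\le2(5\sigma_n-k)$. The merged front has speed $4\sigma_n$ and reaches $y_0+4s_n$ after a time $\tau_n-z/(12\sigma_n)$. From then on, or from the start if $z\ge12s_n$, we use (S) with $a=1$:
\begin{equation}\label{eq:ode}
\dot y_1=7\sigma_n+k\big(t,(y_1,x')+W_t\big),\qquad\dot y_2=5\sigma_n-k\big(t,(y_2,x')+W_t\big).
\end{equation}
Then $0\le\dot y_1-\dot y_2\le4\sigma_n$, and by \eqref{eq:par} both fronts remain in the second interval. They are separate for a time $\theta=\min(\tau_n,z/(12\sigma_n))$. By \eqref{eq:lead}, the change of the lead is at most
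\[
4\sigma_n^2\theta^2/\ell_n\le\min\big(4s_n^2/\ell_n,\ z\big)
\]
in absolute value. In the following closing the fronts meet within a time $4s_n<\tau_n$, and then follow (M).

Thus $z$ stays nonnegative. Over the whole epoch its supremum grows by at most $\ell_n^{-3}\cdot4s_n^2/\ell_n=n^5s_n$, so $z\le\overline z_{n-1}$ by \eqref{eq:par}. At the end of the epoch the fronts coincide again. Call the final lead $\Gamma_n(z)$.

The map $\Gamma_n$ depends only on $W$ up to time $2^{1-n}$, and $\Gamma_n(0)=0$. It is continuous under pointwise convergence, by \eqref{eq:spread} and continuous dependence in \eqref{eq:ode}. It is also order preserving. This is clear for \eqref{eq:spread}. In a wave stage, a larger lead starts \eqref{eq:ode} earlier or further to the right. The speeds are positive, and the scalar Lipschitz equations \eqref{eq:ode} preserve order.

\textit{Step 4: The gain.} Let $\Omega_n$ be the event that $|W_t|\le L_n/2$ for $t\le2^{1-n}$ and that $W$ oscillates by at most $\ell_n/n$ on each wave stage of epoch $n$. Almost surely $\Omega_n$ occurs for all large $n$. This follows from the Borel--Cantelli lemma and the $2/5$-H\"older continuity of $W$, since $\tau_n\le\ell_n^3$. Put $Q_n=[0,w_n]^{d-1}$. We claim that on $\Omega_n$
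\begin{equation}\label{eq:gain}
z\ge\underline z_n\ \text{on }Q_n\quad\Longrightarrow\quad\Gamma_n(z)\ge\underline z_{n-1}\ \text{on }Q_{n-1}.
\end{equation}

By \eqref{eq:spread}, after the first half of the epoch $z\ge12s_n$ on $Q_{n-1}$. Fix $x'\in Q_{n-1}$ and a wave stage that starts with $z\ge12s_n$. Then \eqref{eq:ode} holds throughout the stage. The cutoff $\zeta$ equals $1$ at all points involved, because $|(y_i,x')|\le C2^{-n}\le L_n/2$.

Let $\ell_n\vartheta$ be the common initial value of $y_i+\e_1\cdot W$. During the stage these two quantities stay within $8s_n+\ell_n/n\le2\ell_n/n$ of $\ell_n\vartheta$. With $\phi=\vartheta-4\pi s/\tau_n$, the frozen values of $k$ and $\partial_{x_1}k$ are
\[
k_0(s)=\pm\sigma_n\cos\phi,\qquad k_1(s)=\mp\frac{\sigma_n}{\ell_n}\sin\phi .
\]
From \eqref{eq:ode} and \eqref{eq:lead},
\[
y_1-y_2=2\sigma_ns+2\int_0^sk_0+O\Big(\frac{s_n}n\Big),\qquad\dot z=\Big(k_1+O\Big(\frac{\sigma_n}{n\ell_n}\Big)\Big)(y_1-y_2),
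\]
with absolute implied constants.

Each half of the stage is a full period of $\phi$, and $k_1(s+\tau_n/2)=-k_1(s)$. Hence
\[
\int_0^{\tau_n}s\,k_1(s)\,ds=0,\qquad\int_0^sk_0=\pm\frac{s_n}{4\pi}(\sin\vartheta-\sin\phi).
\]
The lead therefore increases by
\[
\frac{\sigma_ns_n}{2\pi\ell_n}\int_0^{\tau_n}(\sin^2\phi-\sin\vartheta\sin\phi)\,ds+O\Big(\frac{s_n^2}{n\ell_n}\Big)
=\frac{s_n^2}{4\pi\ell_n}\Big(1+O\Big(\frac1n\Big)\Big)\ge\frac{s_n^2}{8\pi\ell_n},
\]
whatever the value of $\vartheta$. In particular $z\ge12s_n$ persists. The $\ell_n^{-3}$ wave stages add at least $n^5s_n/(32\pi)$. For large $n_*$ this exceeds $12\cdot2^{d-1}n^4s_n\ge\underline z_{n-1}$, which proves \eqref{eq:gain}.

\textit{Step 5: Two solutions.} For $N\ge n$ put $z_n^N=\Gamma_{n+1}\circ\dots\circ\Gamma_N(\overline z_N)$, with $z_n^n=\overline z_n$. Since $\Gamma_{N+1}(\overline z_{N+1})\le\overline z_N$, the sequence $z_n^N$ is nonincreasing in $N$. Its limit $z_n$ is $\mathcal F_{2^{-n}}\otimes\mathcal B(\R^{d-1})$-measurable and satisfies $0\le z_n\le\overline z_n$ and $\Gamma_n(z_n)=z_{n-1}$. By \eqref{eq:gain}, almost surely $z_n\ge\underline z_n>0$ on $Q_n$ for all large $n$.

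Run the evolution of Step 3 from $z_n$ in each epoch, and keep $v$ constant after the last one. This gives a progressively measurable $v$, continuous in time in $L^1_{loc}$, that solves the kinetic equation on $(0,T)$. The fronts tend to $0$ uniformly as $t\to0$, so $v(t)\to u_0$ in $L^1_{loc}$. A cutoff in time then gives \eqref{eq:cone} on $[0,T)$. Hence $u(t,x)=v(t,x-W_t)$ is an entropy solution.

The sequence $z_n\equiv0$ gives a second entropy solution in the same way. For all large $n$, the two have different leads on $Q_n$ throughout the first stage of epoch $n$. This proves (3).
\end{proof}

\appendix
\section{Estimates on parabolic PDEs}\label{sec:pde}

The first lemma provides the change of variables. Its norms are taken over $(t,x,\xi)\in\R^{d+2}$.

\begin{lem}\label{lem:cor}
Let $c:\R^{d+2}\to\R^d$ be bounded and compactly supported, with $\dv c\in L^1$ and $\int_0^1\varpi_c(r)\,dr/r<\infty$. For all large $\lambda$ there is a solution $\psi=\psi_\lambda$ of
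\begin{equation}\label{eq:zv}
\partial_t\psi+\tfrac12(\Delta+\partial_\xi^2)\psi+(c\cdot\nabla)\psi+c=\lambda\psi
\end{equation}
such that $\psi$ and $\nabla_{x,\xi}\psi$ are bounded and continuous, and $\partial_t\psi,\nabla^2_{x,\xi}\psi\in L^2$. As $\lambda\to\infty$,
\begin{gather}
\|\nabla\psi\|_\infty+\|\partial_\xi\nabla\psi\|_\infty+\lambda^{1/2}\|\nabla\psi\|_{L^2}+\|\nabla^2_{x,\xi}\psi\|_{L^2}\to0,\label{eq:small}\\
\lambda\dv\psi\to\dv c\quad\text{in }L^1_{loc}.\label{eq:divlim}
\end{gather}
\end{lem}

\begin{proof}
\textit{Step 1: Existence.} Let $H_s$ be the heat semigroup on $\R^{d+1}$ and
\[
\mathcal R_\lambda F(t)=\int_0^\infty e^{-\lambda s}H_sF(t+s)\,ds .
\]
Write $[\cdot]_{1/2}$ for the $1/2$-H\"older seminorm in $(x,\xi)$, uniformly in $t$. The heat kernel bounds give, for $1\le r\le\infty$,
\begin{equation}\label{eq:res}
\|\nabla_{x,\xi}\mathcal R_\lambda F\|_{L^r}\le C\lambda^{-1/2}\|F\|_{L^r},\qquad[\nabla\mathcal R_\lambda F]_{1/2}\le C\lambda^{-1/4}\|F\|_\infty .
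\end{equation}
For large $\lambda$, the equation $F=c+(c\cdot\nabla)\mathcal R_\lambda F$ therefore has a unique solution $F_\lambda\in L^2\cap L^\infty$, and $F_\lambda\to c$ in this space. The function $\psi=\mathcal R_\lambda F_\lambda$ solves \eqref{eq:zv}, and $\|\nabla\psi\|_\infty\to0$. Both $\psi$ and $\nabla_{x,\xi}\psi$ are convolutions of a bounded function with an integrable kernel, so they are bounded and continuous.

\textit{Step 2: Bounds in $L^2$.} The Fourier symbol of $\mathcal R_\lambda$ is $(\lambda+|k|^2/2-i\tau)^{-1}$, where $(\tau,k)$ is dual to $(t,(x,\xi))$. Hence $\partial_t\psi\in L^2$. The products of this symbol with $\lambda^{1/2}|k|$ and with $|k|^2$ are bounded uniformly in $\lambda$ and tend to $0$ pointwise. Since $F_\lambda\to c$ in $L^2$, the last two terms in \eqref{eq:small} tend to $0$.

Next,
\[
\lambda\dv\psi=\lambda\mathcal R_\lambda(\dv c)+\lambda\dv\mathcal R_\lambda\big((c\cdot\nabla)\psi\big).
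\]
The first term tends to $\dv c$ in $L^1$, because $\lambda\mathcal R_\lambda$ is an approximate identity. By \eqref{eq:res}, the second has $L^2$ norm at most $C\lambda^{1/2}\|\nabla\psi\|_{L^2}\to0$. This proves \eqref{eq:divlim}.

\textit{Step 3: The mixed derivative.} Expanding the mixed difference of a product gives
\[
\varpi_{F\gamma}(r)\le\|\gamma\|_\infty\varpi_F(r)+C\|F\|_\infty[\gamma]_{1/2}\,r^{1/2}.
\]
Apply this to $F_\lambda=c+(c\cdot\nabla)\psi$ and use \eqref{eq:res}. For all large $\lambda$ we get
\[
\varpi_{F_\lambda}(r)\le\varpi_*(r):=C\min\big(1,\varpi_c(r)+r^{1/2}\big),
\]
with $C$ independent of $\lambda$.

The kernel of $\partial_\xi\nabla H_s$ is the product of a function of $x$ and a function of $\xi$, each with integral zero. In the convolution we may thus replace $F_\lambda$ by its mixed difference. This yields
\[
\|\partial_\xi\nabla\psi\|_\infty\le C\int_{\R^{d+1}}e^{-|\eta|^2/4}\int_0^\infty e^{-\lambda s}\,\varpi_*(\sqrt s\,|\eta|)\,\frac{ds}s\,d\eta .
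\]
For $\lambda=1$ the inner integral is at most $C(1+\log_+|\eta|)$, by the Dini condition. The right side therefore tends to $0$ by dominated convergence.
\end{proof}

The second lemma is a parabolic Gronwall inequality. Its proof uses the Hardy--Littlewood--Sobolev inequality \cite[Chapter V]{Ste}: convolution with $|x|^{\gamma-n}$ is bounded from $L^m(\R^n)$ to $L^r(\R^n)$ if $1<m<r<\infty$ and $1/r=1/m-\gamma/n$.

\begin{lem}\label{lem:gron}
Let $V$ be as in (A1), and let $D,D_0\ge0$ be bounded and satisfy \eqref{eq:sub}. If $D_0=0$, then $D=0$. In case (a) with $2/q+d/p<2$, one has $\|D_t\|_{L^1}\le C\|D_0\|_{L^1}$ for a.e.\ $t$, where $C$ depends only on $d,p,q,T,K$ and $\|V\|_{L^q_tL^p_x}$.
\end{lem}

\begin{proof}
\textit{Step 1: Mild form.} By truncation, \eqref{eq:sub} holds for $\vp(s)=\int_s^TP_{t-s}\phi(t)\,dt$ with $0\le\phi\in C_c^\infty((0,T)\times\R^d)$. For $s\le T$ we have $p_s+|\nabla p_s|\le Cs^{-1/2}p_{2s}$. Hence, almost everywhere,
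\begin{equation}\label{eq:mild}
D_t\le P_tD_0+(\mathcal KD)_t,
\end{equation}
where
\[
(\mathcal KD)_t:=\int_0^t\Big(P_{t-s}(V_sD_s)+C_K(t-s)^{-1/2}P_{2(t-s)}D_s\Big)ds .
\]
Put $a=d/(2p)$ and $\nu(s)=\|V_s\|_{L^p}$. The norm of $P_t$ from $L^p$ to $L^\infty$, and from $L^1$ to $L^{p'}$, is at most $Ct^{-a}$.

\textit{Step 2: Case (a) with $D_0=0$.} Here $a\le1/q'$, so $\eta(t)=\|D_t\|_\infty$ satisfies
\[
\eta(t)\le C\int_0^t\Big((t-s)^{-1/q'}\nu(s)+(t-s)^{-1/2}\Big)\eta(s)\,ds .
\]
Suppose that $\eta=0$ on $[0,t_0]$, and let $U=(t_0,t_0+\delta)\cap[0,T]$. If $q>1$, fix $r\in(q',\infty)$. If $q=1$, take $r=\infty$. By the inequalities of H\"older, Young and, for $q>1$, Hardy--Littlewood--Sobolev,
\[
\|\eta\|_{L^r(U)}\le C\big(\|\nu\|_{L^q(U)}+\delta^{1/2}\big)\|\eta\|_{L^r(U)} .
\]
As $q<\infty$, the factor is less than $1$ for small $\delta$, uniformly in $t_0$. Starting from $t_0=0$ we obtain $\eta=0$.

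\textit{Step 3: Case (b) with $D_0=0$.} After moving a bounded part of $V$ into $K$, we may assume that $\|V\|_{L^{d/2}}$ is as small as we like. For $\mu>2$ let $\gamma(x)=e^{-|x|}\int_0^Te^{-\mu t}D(t,x)\,dt$. From \eqref{eq:mild} and $e^{|x|}p_s(x)\le Ce^sp_{2s}(x)$ we get
\[
\gamma\le C_d\,|x|^{2-d}*(V\gamma)+\kappa_\mu*\gamma,\qquad\|\kappa_\mu\|_{L^1}\le C_K'(\mu-2)^{-1/2}.
\]
Take the norm in $L^r$ with $r=2d/(d-2)$, which is finite for $\gamma$. The Hardy--Littlewood--Sobolev inequality gives
\[
\|\gamma\|_{L^r}\le\big(C_d'\|V\|_{L^{d/2}}+C_K'(\mu-2)^{-1/2}\big)\|\gamma\|_{L^r}.
\]
For large $\mu$ it follows that $\gamma=0$.

\textit{Step 4: The $L^1$ bound.} Now $a<1/q'$. Splitting the integrals at $s=t/2$ and using H\"older's inequality, we find for all $t\le T$ and $\mu>0$
\begin{gather*}
\int_0^te^{-\mu(t-s)}\nu(s)\Big(s^{-a}+(t-s)^{-a}+t^as^{-a}(t-s)^{-a}\Big)ds\le C\|\nu\|_{L^q}\,\mu^{a-1/q'},\\
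\int_0^te^{-\mu(t-s)}(t-s)^{-1/2}\big(1+t^as^{-a}\big)\,ds\le C\mu^{-1/2}.
\end{gather*}
Also $\|V_sD_s\|_{L^1}\le\nu(s)\|D_s\|_{L^{p'}}$. So for $\mu$ large, depending only on the stated quantities, $\mathcal K$ has norm at most $1/2$ with respect to both
\[
\|D\|_X=\esssup_te^{-\mu t}\|D_t\|_\infty,\qquad\|D\|_Y=\esssup_te^{-\mu t}\big(\|D_t\|_{L^1}+t^a\|D_t\|_{L^{p'}}\big).
\]
The operator $\mathcal K$ preserves positivity and $\|D\|_X<\infty$. Iterating \eqref{eq:mild} therefore gives $D\le\sum_{n\ge0}\mathcal K^n(P_\cdot D_0)$. Hence $\|D\|_Y\le2\|P_\cdot D_0\|_Y\le C\|D_0\|_{L^1}$.
\end{proof}

\end{document}
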